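\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{ON DIMENSION OF MEASURES SUBORDINATED TO ROUGH BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the dimension of a bundle measure depends on the smoothness of the bundle. For a $C^{\gamma}$ bundle with trivial $k$-wave cone we prove the lower bound $\min\{k,\max\{1+\gamma,2\gamma\}\}$. It holds for finite and for slowly growing measures, and in the second class it is optimal for all $k$ and $\gamma$. If $k=1$ or $\gamma>\frac k2$, we also obtain the structure and rectifiability theorems known for PDE-constrained measures. For finite measures on $\R^n$, $n\geq2$, Uchiyama's antisymmetry condition guarantees full dimension if and only if $\gamma\geq\frac n2$. For merely continuous bundles it guarantees dimension one and no more.
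\end{abstract}

\maketitle

\section{Introduction}
\subsection{Formulation of results}
A vector measure cannot be very singular if the direction of its Fourier transform has to change with the direction of the frequency. Gradients of $BV$ functions and the analytic measures of F. and M. Riesz are the classical instances of this principle. It was put in a general form by Roginskaya and Wojciechowski \cite{RW} and developed by Ayoush and Wojciechowski \cite{AW}. The theorems of this theory have two assumptions: a structural one, which says how much the direction changes, and a smoothness one. Our subject is the role of the second.

\begin{definition}
Let $E$ be a finite dimensional complex Hilbert space. A bundle is a continuous map $\phi$ from $S^{n-1}$ to a Grassmannian of complex subspaces of $E$, extended to $\R^n\setminus\{0\}$ by $\phi(\xi)=\phi(\xi/|\xi|)$. It is of class $C^\gamma$, $\gamma\geq0$, if the orthogonal projection onto $\phi(\xi)$ is a $C^\gamma$ function on the sphere.
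\end{definition}

\begin{definition}
Let $0\leq\varepsilon<1$. A vector Radon measure $\mu$ is $\varepsilon$-admissible if
\[
\int(1+|x|)^{-\varepsilon}d|\mu|(x)<\infty
\]
and the distribution $\hat\mu$ is a function, continuous outside the origin, with $|\hat\mu(\xi)|\lesssim1+|\xi|^{-\varepsilon}$. We write $\mu\in M^\varepsilon_\phi(\R^n,E)$ if, in addition, $\mu\neq0$ and $\hat\mu(\xi)\in\phi(\xi)$ for all $\xi\neq0$.
\end{definition}

The class $M_\phi=M^0_\phi$ consists of the finite measures subordinated to $\phi$. It is contained in each $M_\phi^\varepsilon$. The structural assumption will be the wave cone condition of \cite{ADHR}, in the form given to it in \cite{St}.

\begin{definition}
For $1\leq k\leq n$, the $k$-wave cone $\Lambda^k(\phi)$ is the set of those $v\in E$ for which every $k$-dimensional subspace of $\R^n$ contains a unit vector $\xi$ with $v\in\phi(\xi)\cap\phi(-\xi)$.
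\end{definition}

These cones increase with $k$. The equality $\Lambda^1(\phi)=\{0\}$ means that $\bigcap_\xi\phi(\xi)=\{0\}$, so it holds for all nonconstant line bundles. The equality $\Lambda^n(\phi)=\{0\}$ is Uchiyama's condition
\begin{equation}\label{uch}
\phi(\xi)\cap\phi(-\xi)=\{0\}\quad\text{for all }\xi\in S^{n-1}.
\end{equation}
Put
\[
d(\gamma)=\max\{1+\gamma,\,2\gamma\}.
\]
Our main result is the following.

\begin{thm}\label{main}
Let $\phi$ be a $C^\gamma$ bundle with $\Lambda^k(\phi)=\{0\}$, and let $\mu\in M^\varepsilon_\phi(\R^n,E)$ for some $\varepsilon\in[0,1)$.

a) We have
\[
\dim_H(\mu)\geq\min\{k,d(\gamma)\}.
\]

b) If $k=1$ or $\gamma>\frac k2$, then $|\mu|$ vanishes on $\HH^k$-null sets and on purely $k$-unrectifiable Borel sets of finite $\HH^k$ measure.
\end{thm}

It follows from a description of the polar $\frac{d\mu}{d|\mu|}$, which needs no structural assumption.

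\begin{thm}\label{polar}
Let $\phi$ be a $C^\gamma$ bundle and $\mu\in M^\varepsilon_\phi(\R^n,E)$. Suppose that a Borel set $F$ satisfies one of the conditions:

a) $\dim_HF<\min\{k,d(\gamma)\}$;

b) the projections of $F$ onto almost all $k$-dimensional subspaces are Lebesgue null, and either $k=1$ or $\gamma>\frac k2$.

\noindent Then $\frac{d\mu}{d|\mu|}(x)\in\Lambda^k(\phi)$ for $|\mu|$-a.e. $x\in F$.
\end{thm}

The number $k$ in Theorem \ref{main} a) is attained for classical reasons (Example \ref{cycles}). The next theorem shows that the restriction coming from smoothness is also real, even under the strongest structural assumption.

\begin{thm}\label{sharp}
Let $n\geq2$ and $\gamma>0$. In each of the following cases there are a $C^\gamma$ line bundle $\phi$ satisfying \eqref{uch} and a measure $\mu$ with the stated property.

a) For any $\varepsilon\in(0,1)$: $\mu\in M_\phi^\varepsilon(\R^n,\C^{n+2})$ and $\dim_H(\mu)\leq d(\gamma)+\varepsilon$.

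b) If $\gamma<\frac n2$: $\mu\in M_\phi(\R^n,\C^{n+2})$ and $\dim_H(\mu)<n$.

c) For any $\gamma$: $\mu\in M_\phi(\R^n,\C^{n+2})$ and $\dim_H(\mu)\leq1+C_n\gamma$, where $C_n$ depends only on $n$.
\end{thm}

Thus, for every $\varepsilon>0$, the bound of Theorem \ref{main} a) is optimal in $M^\varepsilon_\phi$ for all $n,k,\gamma$. For finite measures we get two exact statements.

\begin{cor}\label{finite}
Let $n\geq2$. The equality $\dim_H(\mu)=n$ holds for all $C^\gamma$ bundles satisfying \eqref{uch} and all $\mu\in M_\phi$ if and only if $\gamma\geq\frac n2$. The infimum of $\dim_H(\mu)$ over all continuous bundles satisfying \eqref{uch} and all $\mu\in M_\phi$ equals $1$.
\end{cor}

We do not determine the best bound for finite measures when $k\geq2$ and $0<\gamma<\frac k2$. By Theorem \ref{sharp} a), any improvement of $d(\gamma)$ there would have to use the behaviour of the measure at infinity.

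Section 2 contains an inequality for rough multipliers, which is the core of the proof. In Section 3 we combine it with a property of generic projections to get Theorems \ref{main} and \ref{polar}. Theorem \ref{sharp} is proved in Section 4, and Section 5 contains examples.

\subsection{Motivation and earlier results}
For smooth bundles, Uchiyama's theorem \cite{U} shows that under \eqref{uch} each $\mu\in M_\phi$ belongs to the Hardy space $H^1$. At the other end of the scale there are the following results.

\begin{thm}[{\cite[Theorem 3]{RW}, \cite[Theorem 1.8]{AW}}]\label{old1}
Let $\phi$ be a nonconstant line bundle of class $C^\gamma$ with $\gamma>\frac12$. Then each $\mu\in M_\phi$ has dimension at least $1$ and does not charge purely $1$-unrectifiable sets of finite length.
\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{AW}}]\label{old2}
Let $\phi$ be Lipschitz. Assume that there are finitely many $2$-planes $V_i$ and subspaces $W_i\subset E$ with trivial intersection, such that $\phi(\xi)\subset W_i$ for $\xi\in V_i\setminus\{0\}$. Then each $\mu\in M_\phi$ has dimension at least $2$.
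\end{thm}

Theorem \ref{main} contains both statements. It shows that the H\"older condition in the first one can be dropped. On the other hand, by Theorem \ref{sharp} b) with $n=2$, the Lipschitz class is the weakest H\"older class in which the $2$-wave cone condition gives dimension $2$.

For solutions of linear PDEs, the analogue of Theorem \ref{polar} b) is due to De Philippis and Rindler \cite{DR} when $k=n$, and to Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR} for all $k$. For general bundles the closest result is that of Stolyarov.

\begin{thm}[{\cite[Theorem 1.1]{St}}]\label{old3}
If $\phi$ is smooth and $\Lambda^k(\phi)=\{0\}$, then $\dim_H(\mu)\geq k$ for each $\mu\in M_\phi$.
\end{thm}

Theorem \ref{main} gives this conclusion with $k/2$ derivatives. With slightly more, it adds absolute continuity with respect to $\HH^k$ and rectifiability. Weakening the structural assumption is a separate problem, which we do not treat; see \cite[Conjecture 1.5]{AW} and \cite{Ay}.

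Theorem \ref{old3} is proved by passing to tangent measures. The kernels associated with a rough bundle decay too slowly for such a limit, and we use no blow-ups. Instead, we test the measure against a nonlinear equilibrium potential of the singular set, of the kind introduced by Hedberg and Wolff \cite{HW}. The key observation is that a rough multiplier applied to this function is dominated pointwise by the corresponding Wolff potential.

\subsection{Conventions}
We put $e(t)=e^{2\pi it}$, $\hat\mu(\xi)=\int e(-\xi\cdot x)\,d\mu(x)$, $\jb x=1+|x|$ and $\T=\R/\Z$. The lower Hausdorff dimension is
\[
\dim_H(\mu)=\inf\{\dim_HF:\ F\text{ Borel},\ |\mu|(F)>0\}.
\]
The class $C^0$ consists of continuous functions. For a positive integer $\gamma$ one may read $C^\gamma$ as $C^{\gamma-1,1}$, so Lipschitz bundles correspond to $\gamma=1$.

A homogeneous multiplier is a function $m$ on the sphere, extended by $m(\xi)=m(\xi/|\xi|)$. Its norms are taken on the sphere. We write $T_m$ for the Fourier multiplier operator, both on $\R^n$ and on trigonometric polynomials of mean zero.

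The symbol $p_V$ denotes the orthogonal projection onto $V$, and also the push-forward by it. The Grassmannian $\G(k,\R^n)$ carries its invariant probability measure. We write $\mu|_F$ for the restriction of $\mu$ to $F$, and $|F|$ for the Lebesgue measure of $F$.

\section{Estimates for rough multipliers}
In this section we work in $\R^k$. We show that a multiplier cannot create a singular part on a small set.

\begin{thm}\label{mult}
Let $m$ be a homogeneous $C^\gamma$ multiplier on $\R^k$ with values in $E^*$. Let $\mu_0$ and $\nu$ be $\varepsilon$-admissible measures, scalar and $E$-valued respectively, such that $\hat\mu_0=m\hat\nu$. Then
\[
|\mu_0|(F)\leq C|\nu|(F)
\]
for a Borel set $F$ in each of the cases:

a) $k\geq2$, $\gamma>0$ and $\HH^\alpha(F)=0$, where $\alpha<\min\{k,d(\gamma)\}$;

b) $|F|=0$, and either $k=1$ or $\gamma>\frac k2$.

\noindent The constant $C$ does not depend on $F$.
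\end{thm}

If $k=1$, then $m$ is constant on both half-lines, and we take $\gamma=2$. So $\gamma>0$ throughout the section. It suffices to prove the theorem when
\begin{equation}\label{phase}
F\text{ is compact and }\operatorname{Re}\frac{d\mu_0}{d|\mu_0|}\geq\frac12\text{ on }F.
\end{equation}
Indeed, we can split $F$ into three parts according to the argument of the polar of $\mu_0$, multiply both measures by a unimodular constant, and use inner regularity.

\subsection{Decay of kernels}
Fix an even function $\Psi\in C_c^\infty(B(0,1))$ with $0\leq\Psi\leq1$ and $\Psi=1$ on $B(0,\frac12)$. Define kernels $K$ and $\kappa$ by
\[
\hat K=m\hat\Psi,\qquad\kappa(x)=K(x)-2^{-k}K(x/2).
\]
The two expressions in $d(\gamma)$ come from the first two parts of the next lemma.

\begin{lem}\label{kernel}
a) $\jb x^\beta K\in L^\infty$ for $0<\beta<\min\{k,1+\gamma,2\}$.

b) $\jb x^{\beta/2}K\in L^2$ for $0<\beta<\min\{k,2\gamma\}$.

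c) $\jb x^s\kappa$ and $\jb x^s\nabla\kappa$ belong to $L^2$ for $0<s<\min\{\gamma,\frac k2+1\}$.
\end{lem}

\begin{proof}
Take a smooth radial $\chi$, supported in $\{\frac12\leq|\xi|\leq2\}$, with $\sum_{i\in\Z}\chi(2^i\xi)=1$ for $\xi\neq0$. Put $\hat H=m\chi$. A compactly supported $C^\gamma$ function lies in $W^{s,2}$ for $s<\gamma$. Hence
\begin{equation}\label{H2}
\jb x^sH,\ \jb x^s\nabla H\in L^2\quad\text{for }s<\gamma.
\end{equation}
We claim also that
\begin{equation}\label{Hinf}
\jb x^sH\in L^\infty\quad\text{for }s<1+\min\{\gamma,1\}.
\end{equation}
For $k=1$ the function $H$ is Schwartz. Let $k\geq2$; we may assume $\gamma\leq1$. Given $|x|\geq1$ and a small $\delta>0$, put $R=|x|^{1-\delta}$. Mollifying on the sphere, write $m=m'+m''$ with $\|m'\|_{C^N}\lesssim_NR^N$ and $\|m''\|_\infty\lesssim R^{-\gamma}$. By integration by parts, $m'$ contributes $O((R/|x|)^N)=O(|x|^{-\delta N})$ to $H(x)$. In polar coordinates the contribution of $m''$ is
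\[
\int_{S^{k-1}}m''(\theta)h(\theta\cdot x)\,d\theta,\qquad h(t)=\int_0^\infty\chi(r)r^{k-1}e(rt)\,dr.
\]
The function $h$ is Schwartz, and the set $\{\theta:|\theta\cdot x|\leq t\}$ has measure $O(t/|x|)$. So the integral is $O(R^{-\gamma}|x|^{-1})$, which gives \eqref{Hinf}.

Let $H_i=2^{-ik}H(2^{-i}\cdot)$. For $u\in C_c^\infty$ we have $T_mu=\sum_iH_i*u$. Suppose that $\jb x^sH\in L^q$. For $i\geq0$, Young's inequality gives
\[
\|\jb x^s(H_i*u)\|_q\leq\|\jb x^sH_i\|_q\|\jb x^su\|_1\lesssim2^{i(s-k+k/q)}.
\]
For $i<0$ we have $\|\jb x^sH_i\|_q\lesssim2^{|i|k}$. In this case we can replace $u$ by its smooth frequency localization to $|\xi|\simeq2^{|i|}$, whose weighted $L^1$ norm is $O(2^{-N|i|})$ for all $N$. So $\jb x^sT_mu\in L^q$ if $s<k-k/q$. Taking $u=\Psi$ and $q=\infty$ or $q=2$ we obtain a) and b).

The function $\kappa$ and its derivatives have the form $T_mu$ with $\int u=0$. Such a $u$ is the divergence of a $C_c^\infty$ field. Moving the derivative to $H_i$ and using \eqref{H2}, we gain a factor $2^{-i}$ for $i\geq0$. This proves c).
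\end{proof}

\begin{lem}\label{parseval}
For all $z\in\R^k$ and $j\geq0$,
\[
\int\Psi(2^j(z-x))\,d\mu_0(x)=\int K(2^j(z-y))\,d\nu(y).
\]
\end{lem}

\begin{proof}
By translation and dilation assume $z=0$ and $j=0$. Lemma \ref{kernel} a) gives $|K(y)|\lesssim\jb y^{-\varepsilon}$. So the right-hand side is the limit, as $\delta\to0$, of the same integrals with the Schwartz function $K(y)e^{-\pi\delta^2|y|^2}$ in place of $K$. The Fourier transforms of these functions tend to $m\hat\Psi$ outside the origin, and they decay rapidly, uniformly in $\delta\leq1$. Hence the limit is $\int\hat\Psi m\hat\nu=\int\hat\Psi\hat\mu_0=\int\Psi\,d\mu_0$.
\end{proof}

\subsection{Proof of Theorem \ref{mult} a)}
Put $p=1$ if $\min\{k,d(\gamma)\}\leq2$, and $p=2$ otherwise. Increasing $\alpha$ if necessary, choose $\beta$ so that
\[
p<\alpha<\beta<\min\{k,d(\gamma)\}.
\]
In both cases Lemma \ref{kernel} gives
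\begin{equation}\label{Kp}
\jb x^{\beta/p}K\in L^{p'},
\end{equation}
where $p'$ is the conjugate exponent. Assume \eqref{phase}, with $F$ nonempty, and fix a positive integer $J$. For a probability measure $\lambda$ on $F$ define
\[
a_j(z)=\Big(2^{j\alpha}\int\Psi(2^j(z-x))\,d\lambda(x)\Big)^{1/p},
\]
\[
g(x)=\sum_{j=0}^J\int\Psi(2^j(z-x))a_j(z)2^{jk}dz,\qquad
G(y)=\sum_{j=0}^J\int K(2^j(z-y))a_j(z)2^{jk}dz.
\]
By Lemma \ref{parseval} and Fubini's theorem,
\begin{equation}\label{dual}
\int g\,d\mu_0=\int G\,d\nu.
\end{equation}
We compare $g$ and $G$ with the truncated Wolff potential
\[
W(y)=\sum_{l=-\infty}^J\Theta_l(y)^{1/p},\qquad\Theta_l(y)=2^{l\alpha}\lambda(B(y,2^{-l})).
\]
The constants below do not depend on $F$, $J$ or $\lambda$.

\textbf{Step 1.} For every $\lambda$ we have $g+|G|\lesssim W$.

Split the $j$-th integral in $G(y)$ into the ball $|z-y|\leq2^{-j}$, for which we set $i=0$, and the annuli $2^{i-j-1}<|z-y|\leq2^{i-j}$, $i\geq1$. By H\"older's inequality and \eqref{Kp}, the $i$-th part is at most a constant times
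\begin{multline*}
2^{-i\beta/p}\Big(\int_{B(y,2^{i-j})}a_j(z)^p\,2^{jk}dz\Big)^{1/p}
\lesssim2^{-i\beta/p}\Big(2^{j\alpha}\lambda(B(y,2^{i-j+1}))\Big)^{1/p}\\
\simeq2^{-i(\beta-\alpha)/p}\,\Theta_{j-i-1}(y)^{1/p}.
\end{multline*}
Summing in $j$ and then in $i$ we get $|G|\lesssim W$. The same argument applies to $g$, because $\Psi$ also satisfies \eqref{Kp}.

\textbf{Step 2.} Choice of $\lambda$.

We use the classical variational construction of equilibrium measures (cf. \cite{HW}). The energy
\[
\EE(\lambda)=\int g\,d\lambda=\sum_{j=0}^J2^{j\alpha/p}\int\Big(\int\Psi(2^j(z-x))\,d\lambda(x)\Big)^{1+1/p}2^{jk}dz
\]
is weak-$*$ continuous. Let $\lambda$ minimize it among the probability measures on $F$, and denote the minimum by $\EE_J$. For $x\in F$, the right derivative of $t\mapsto\EE((1-t)\lambda+t\delta_x)$ at zero equals $(1+\frac1p)(g(x)-\EE_J)$. Therefore
\begin{equation}\label{lower}
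g\geq\EE_J\quad\text{on }F.
\end{equation}
Since $g$ is continuous and $\int g\,d\lambda=\EE_J$, we have $g=\EE_J$ on $\supp\lambda$.

If $|z-x|\leq2^{-j-2}$, then $a_j(z)^p\geq2^{j\alpha}\lambda(B(x,2^{-j-2}))$. So the $j$-th term of $g(x)$ is at least $c\,\Theta_{j+2}(x)^{1/p}$. The terms of $W$ with $l\leq1$ have bounded sum. Thus $W\lesssim1+g$, and in particular $W\lesssim1+\EE_J$ on $\supp\lambda$.

For an arbitrary $y$, let $y'$ be a nearest point of $\supp\lambda$. If $B(y,2^{-l})$ meets $\supp\lambda$, then it lies in $B(y',2^{1-l})$. Hence $\Theta_l(y)\leq2^\alpha\Theta_{l-1}(y')$ and $W(y)\lesssim W(y')$. Moreover, $\Theta_l(y)\leq2^{l\alpha}$, and $\Theta_l(y)=0$ if $2^{-l}<\dist(y,F)$. Altogether,
\begin{equation}\label{upper}
W(y)\lesssim\min\{1+\EE_J,\ \dist(y,F)^{-\alpha/p}\}\quad\text{for all }y\in\R^k.
\end{equation}

\textbf{Step 3.} $\EE_J\to\infty$ as $J\to\infty$.

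By \eqref{upper}, $\lambda(B(y,r))\lesssim(1+\EE_J)^pr^\alpha$ for $r\geq2^{-J}$. Given $\delta>0$, cover $F$ by finitely many balls whose radii satisfy $\sum r_i^\alpha<\delta$. For large $J$ we get $1=\lambda(F)\lesssim(1+\EE_J)^p\delta$.

\textbf{Step 4.} Passage to the limit.

Divide \eqref{dual} by $\EE_J$. By Steps 1 and 3 and by \eqref{upper}, the functions $(g+|G|)/\EE_J$ tend to zero outside $F$. For large $J$ they are dominated by $C\min\{1,\dist(\cdot,F)^{-\alpha/p}\}$. This majorant is integrable with respect to $|\mu_0|+|\nu|$, because $\alpha/p>1>\varepsilon$. So the integrals over the complement of $F$ vanish in the limit. By \eqref{phase} and \eqref{lower},
\[
\tfrac12|\mu_0|(F)\leq\operatorname{Re}\int_F\frac{g}{\EE_J}\,d\mu_0\leq\int_F\frac{|G|}{\EE_J}\,d|\nu|+o(1)\leq C|\nu|(F)+o(1).
\]
This proves part a). \qed

\subsection{Proof of Theorem \ref{mult} b)}
As in \cite{DR}, the main tool is a weak type $(1,1)$ inequality. Here it is applied to a maximal function. We use the Calder\'on--Zygmund theorem in the following form.

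\begin{thm}[\cite{BCP}]\label{CZ}
Let $\mathcal K$ be an integrable kernel whose values are operators between two Banach spaces. Suppose that convolution with $\mathcal K$ has norm at most $A$ on $L^2$, and that $\int_{|x|\geq2|y|}\|\mathcal K(x-y)-\mathcal K(x)\|dx\leq A$ for all $y$. Then this convolution is of weak type $(1,1)$, with constant at most $C_kA$.
\end{thm}

Choose $s$ with $\max\{1,\frac k2\}<s<\min\{\gamma,\frac k2+1\}$. Put $\kappa_l=2^{lk}\kappa(2^l\cdot)$. For a measure $\tau$ define
\[
\MM\tau(z)=\sup_{j\geq0}2^{jk}\Big|\int\Psi(2^j(z-x))\,d\tau(x)\Big|,\qquad
\mathcal S\tau(z)=\sup_{j\geq1}\Big|\sum_{l=1}^j\kappa_l*\tau(z)\Big|.
\]
Since $2^{jk}K(2^j\cdot)=K+\sum_{l=1}^j\kappa_l$, Lemma \ref{parseval} gives $\MM\mu_0\leq|K|*|\nu|+\mathcal S\nu$.

\textbf{Step 1.} $\MM$ and $\mathcal S$ are of weak type $(1,1)$ on finite measures.

The operator $\MM$ is dominated by the Hardy--Littlewood maximal operator. For $f\in L^2$ we have $\mathcal Sf\leq2\MM(T_mf)$, so $\mathcal S$ is bounded on $L^2$. By Lemma \ref{kernel} c) and the Cauchy--Schwarz inequality, $\jb x^\delta\kappa$ and $\nabla\kappa$ are integrable for some $\delta>0$. As in H\"ormander's multiplier theorem \cite{H}, this yields
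\[
\sum_l\int_{|x|\geq2|y|}|\kappa_l(x-y)-\kappa_l(x)|\,dx\lesssim\sum_l\min\{2^l|y|,(2^l|y|)^{-\delta}\}\lesssim1.
\]
Apply Theorem \ref{CZ} to the kernel $(\sum_{l=1}^j\kappa_l)_{j\leq J}$ with the $\ell^\infty$ norm. The estimate extends to measures by mollification, since the kernel is bounded and continuous. Finally let $J\to\infty$.

\textbf{Step 2.} Upper bound for the level sets of $\MM(\mu_0|_F)$.

Assume \eqref{phase}. Let $U$ and $U'$ be bounded open sets with $F\subset U'\subset\overline{U'}\subset U$. Then
\[
\MM(\mu_0|_F)\leq\MM(\mu_0|_{U\setminus F})+\mathcal S(\nu|_U)+h,
\]
where
\[
h=\MM(\mu_0|_{U^c})+|K|*|\nu|+\sum_{l\geq1}|\kappa_l|*\big(|\nu|\,|_{U^c}\big).
\]
The first two terms of $h$ are bounded on $U'$. For $y\notin U$, Lemma \ref{kernel} c) gives
\[
\int_{U'}|\kappa_l(z-y)|\,dz\lesssim|U'|^{1/2}\,2^{lk/2}\big(2^l\dist(y,U')\big)^{-s}.
\]
Since $s>\frac k2$ and $s>\varepsilon$, we conclude that $h\in L^1(U')$. Hence $t|\{h>t\}\cap U'|\to0$ as $t\to\infty$. By Step 1,
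\begin{equation}\label{level}
\limsup_{t\to\infty}\ t\,|\{\MM(\mu_0|_F)>t\}\cap U'|\lesssim|\mu_0|(U\setminus F)+|\nu|(U).
\end{equation}

\textbf{Step 3.} Lower bound.

Consider the maximal dyadic cubes $Q$ with $|\mu_0|(F\cap Q)>t|Q|$. They cover $|\mu_0|$-almost all of $F$, because $|F|=0$. By maximality $|\mu_0|(F\cap Q)\leq2^kt|Q|$, so their total volume is at least $2^{-k}|\mu_0|(F)/t$. For large $t$ they are small and lie in $U'$. By \eqref{phase}, $\MM(\mu_0|_F)>c_kt$ on each of them. So the left-hand side of \eqref{level} is at least a constant times $|\mu_0|(F)$. It remains to shrink $U$ to $F$. \qed

\section{Dimension and rectifiability of bundle measures}
\subsection{Remarks on generic projections}
Projections are used in \cite{RW}, \cite{AW} and \cite{ADHR} together with a modulation or a cut-off of the measure. These operations perturb the constraint, and smoothness is needed to control the error. We project the measure itself, and show that a generic projection does not mix its singular part with anything else.

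We rely on the estimate (\cite[Lemma 3.11]{M})
\begin{equation}\label{grass}
\mathbb P\{V\in\G(k,\R^n):|p_Vx|\leq r\}\lesssim(r/|x|)^k.
\end{equation}

\begin{lem}\label{restrict}
If $\mu$ is $\varepsilon$-admissible, then for almost every $V\in\G(k,\R^n)$ the measure $p_V|\mu|$ is locally finite, $p_V\mu$ is $\varepsilon$-admissible on $V$, and $\widehat{p_V\mu}=\hat\mu|_V$.
\end{lem}

\begin{proof}
Since $\varepsilon<k$, \eqref{grass} shows that the mean of $\jb{p_Vx}^{-\varepsilon}$ over $V$ is $O(\jb x^{-\varepsilon})$. So $\int\jb{p_Vx}^{-\varepsilon}d|\mu|<\infty$ for almost all $V$. Fix such a $V$. Apply Parseval's identity to $\mu$ and $u(p_Vx)e^{-\pi\delta^2|p_{V^\perp}x|^2}$, where $u$ is a Schwartz function on $V$, and let $\delta\to0$. On the Fourier side we may pass to the limit, because $\hat\mu$ is continuous outside the origin and $|\hat\mu(\xi)|\lesssim1+|p_V\xi|^{-\varepsilon}$.
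\end{proof}

The proof of the next lemma uses the averaging argument from the Marstrand--Mattila projection theorem (\cite[Chapter 9]{M}). For measures carried by $\HH^k$-null sets, almost sure injectivity of projections is proved in \cite{BGS}.

\begin{lem}\label{inject}
Let $\mu$ be $\varepsilon$-admissible and $\sigma=|\mu|$. Let $F$ be a compact set such that $p_VF$ is Lebesgue null in $V$ for almost all $V\in\G(k,\R^n)$. Then for almost all $V$ there are a Borel set $A\subset p_VF$ and a Borel function $w:V\to E$ such that
\[
(p_V\mu)|_A=w\,p_V(\sigma|_F)\qquad\text{and}\qquad w(p_Vx)=\frac{d\mu}{d\sigma}(x)\ \text{ for }\sigma\text{-a.e. }x\in F.
\]
\end{lem}

\begin{proof}
Let $F'\subset F$ be compact, and let $\sigma_j$ be the restriction of $\sigma$ to $\{\dist(\cdot,F')\geq1/j\}$. For $x\in F'$, Fatou's lemma and \eqref{grass} give
\[
\int\liminf_{i\to\infty}2^{ik}\,p_V\sigma_j(B(p_Vx,2^{-i}))\,dV\lesssim\int|x-y|^{-k}d\sigma_j(y)<\infty.
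\]
By Fubini's theorem, for almost every $V$ the measure $p_V\sigma_j$ has finite lower $k$-density at $p_V(\sigma|_{F'})$-almost every point. The measure $p_V(\sigma|_{F'})$ is singular, so its own $k$-density is infinite at almost all of these points. By the differentiation theorem for Radon measures, $p_V\sigma_j$ and $p_V(\sigma|_{F'})$ are mutually singular.

This holds for all $j$, so $p_V(\sigma|_{\R^n\setminus F'})$ and $p_V(\sigma|_{F'})$ are mutually singular. In other words, $F'$ coincides with the preimage of a Borel subset of $V$, up to a $\sigma$-null set.

Apply this to $F$ and to its intersections with closed balls of rational centers and radii. These countably many sets generate the Borel subsets of $F$. Hence, for almost every $V$, we have $F=p_V^{-1}(A)$ up to a $\sigma$-null set, and each Borel function on $F$ is $\sigma$-a.e. equal to a Borel function of $p_Vx$. Let $w$ correspond in this way to the polar of $\mu$.
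\end{proof}

\subsection{Proof of Theorem \ref{polar}}
If $k=1$ or $\gamma=0$, then in case a) we have $\dim_HF<1$. The claim then follows from case b) with $k=1$, because $\Lambda^1(\phi)\subset\Lambda^k(\phi)$. So in case a) we assume $k\geq2$ and $\gamma>0$. By inner regularity we may assume that $F$ is compact. In both cases, for almost every $V\in\G(k,\R^n)$, the set $p_VF$ is Lebesgue null and satisfies the assumptions of Theorem \ref{mult}.

Denote the polar of $\mu$ by $v(x)$. It suffices to prove that for $|\mu|$-a.e. $x\in F$
\begin{equation}\label{oneside}
v(x)\in\phi(V):=\bigcup_{\xi\in V\cap S^{n-1}}\phi(\xi)\quad\text{for all }V\in\G(k,\R^n).
\end{equation}
Indeed, identify $E$ with $\C^N$. The measure $(\mu,\bar\mu)$ is subordinated to the $C^\gamma$ bundle $\phi(\xi)\oplus\overline{\phi(-\xi)}$. Its polar $(v,\bar v)/\sqrt2$ lies in this space exactly when $v\in\phi(\xi)\cap\phi(-\xi)$. So \eqref{oneside} for this measure gives the theorem.

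Fix $V$ as above for which Lemmas \ref{restrict} and \ref{inject} hold, and a unit vector $v_0\notin\phi(V)$. Write
\[
p_V\mu=\mu_0v_0+\nu,
\]
where $\nu$ takes values in $v_0^\perp$. Let $\pi(\xi)$ be the orthogonal projection onto $\phi(\xi)^\perp$. We have $\pi(\xi)\widehat{p_V\mu}(\xi)=0$ on $V\setminus\{0\}$. Therefore $\hat\mu_0=m\hat\nu$, where
\[
m(\xi)u=-\frac{\langle\pi(\xi)u,v_0\rangle}{|\pi(\xi)v_0|^2},\qquad u\in E.
\]
The denominator does not vanish on $V\cap S^{n-1}$, so $m$ is a homogeneous $C^\gamma$ multiplier on $V$.

Let $F_\delta$ be the set of points of $p_VF$ at which the polar of $p_V\mu$ is within $\delta$ of $v_0$. By Theorem \ref{mult},
\[
(1-\delta)|p_V\mu|(F_\delta)\leq|\mu_0|(F_\delta)\leq C|\nu|(F_\delta)\leq C\delta|p_V\mu|(F_\delta).
\]
So $|p_V\mu|(F_\delta)=0$ for some $\delta=\delta(v_0)>0$. Countably many of the balls $B(v_0,\delta(v_0))$ cover all unit vectors outside $\phi(V)$. Hence the polar of $p_V\mu$ lies in $\phi(V)$ almost everywhere on $p_VF$. By Lemma \ref{inject}, $v(x)\in\phi(V)$ for $|\mu|$-a.e. $x\in F$.

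Finally, we use this for a countable dense family of planes $V$. For a fixed $v$ the set $\{V:v\in\phi(V)\}$ is closed, by the continuity of $\phi$. This proves \eqref{oneside}. \qed

\subsection{Proof of Theorem \ref{main}}
The polar has norm one. So if $\Lambda^k(\phi)=\{0\}$, then $|\mu|(F)=0$ for every set $F$ from Theorem \ref{polar}. This gives a). All projections of an $\HH^k$-null set are null. By the Besicovitch--Federer theorem (\cite[Theorem 18.1]{M}), almost all projections of a purely $k$-unrectifiable set of finite $\HH^k$ measure are null as well. This gives b). The last step is the same as in \cite{AW} and \cite{ADHR}. \qed

\section{Optimality of the estimates}
All bundles in this section have the form
\begin{equation}\label{bundle}
\phi(\xi)=\spn\{(1,\xi,m(\xi))\}\subset\C^{n+2},\qquad\xi\in S^{n-1},
\end{equation}
with a scalar $m\in C^\gamma$. Such a bundle is of class $C^\gamma$ and satisfies \eqref{uch}. The last coordinate of the measure will carry the singular part. When the bound claimed in Theorem \ref{sharp} is at least $n$, we can take $m=0$ and any element of $M_\phi$, so we disregard this case.

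\subsection{Cones over random sets}
Let $\omega$ be a probability measure with compact support in $\mathcal A=\{\theta\in\R^n:\frac12<|\theta|<2\}$, and let $0<\eta\leq\frac12$. Define a measure $\mathcal C_{\omega,\eta}$ on the cone over $\supp\omega$ by
\[
\int u\,d\mathcal C_{\omega,\eta}=\frac1{\Gamma(\eta)}\int\!\!\int_0^\infty u(t\theta)t^{\eta-1}dt\,d\omega(\theta).
\]
Whenever the integral converges, put
\[
m_{\omega,\eta}(\xi)=\int(2\pi i\,\theta\cdot\xi)^{-\eta}d\omega(\theta),\qquad\xi\in S^{n-1},
\]
with the principal branch of the power. We will use the identity
\begin{equation}\label{gamma}
\frac1{\Gamma(\eta)}\int_0^\infty e(-st)\,e^{-t/D}\,t^{\eta-1}dt=(D^{-1}+2\pi is)^{-\eta}.
\end{equation}
If $\omega$ has a bounded density, then letting $D\to\infty$ gives
\begin{equation}\label{coneft}
\widehat{\mathcal C}_{\omega,\eta}(\xi)=m_{\omega,\eta}(\xi)|\xi|^{-\eta}.
\end{equation}

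The next lemma says that $\omega$ can be made sparse almost without changing the multiplier. It is an instance of the known fact that random fractal measures have regular projections in all directions (cf. \cite{SS}).

\begin{lem}\label{random}
Let $\gamma>0$ and $\beta>d(\gamma)-1$. Define $\tau>0$ by
\[
6\tau=\min\Big\{1,\ \frac\beta2,\ \beta-\gamma,\ \frac{1+\beta}2-\gamma\Big\}.
\]
Let $\rho\in C_c^\infty(\mathcal A)$ be a probability density. Then for all $R\geq R_0(\rho)$ and all $\eta\in(0,\tau]$ there is a probability density $\rho_R\in C_c^\infty(\mathcal A)$ such that:

a) $\rho_R\lesssim R^n$, and $\rho_R$ is supported in $\lceil R^\beta\rceil$ balls of radius $1/R$ centered in $\supp\rho$;

b) $\|m_{\rho_R,\eta}\|_{C^l}\lesssim_lR^{l+1}$ for every integer $l\geq0$;

c) $\|m_{\rho_R,\eta}-m_{\rho,\eta}\|_{C^\gamma}\leq R^{-4\tau}$.
\end{lem}

\begin{proof}
All the estimates below are uniform in $\eta$. Fix a smooth radial probability density $\varphi$ supported in the unit ball, and put $\varphi_R=R^n\varphi(R\,\cdot)$. Let $N=\lceil R^\beta\rceil$ and let $\theta_1,\dots,\theta_N$ be independent with density $\rho$. Then
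\[
\rho_R=\frac1N\sum_{i=1}^N\varphi_R(\cdot-\theta_i)
\]
satisfies a). Since $\varphi$ is radial, $m_{\rho_R,\eta}=\frac1N\sum_iu_{\theta_i}$, where
\[
u_\theta(\xi)=R^\eta U(R\,\theta\cdot\xi),\qquad U(t)=\int(2\pi i(t+y_1))^{-\eta}\varphi(y)\,dy.
\]
We have $|U^{(l)}(t)|\lesssim_l\jb t^{-l}$. So the derivatives of $u_\theta$ of order $l$ are $O(R^\tau(|\theta\cdot\xi|+R^{-1})^{-l})$, and b) follows.

Using a smooth dyadic partition of unity in the variable $\theta\cdot\xi$, write
\[
u_\theta=\sum_{1\leq2^j\leq R}u_{\theta,j},
\]
where $u_{\theta,j}$ is supported in $\{|\theta\cdot\xi|\lesssim2^{-j}\}$ and $\|u_{\theta,j}\|_{C^l}\lesssim_lR^\tau2^{jl}$. Put $w_j=\frac1N\sum_i(u_{\theta_i,j}-\mathbb Eu_{\theta_i,j})$. A fixed $\xi$ belongs to $\supp u_{\theta_i,j}$ with probability $O_\rho(2^{-j})$. By Bernstein's inequality, for any fixed $A$, with probability at least $1-R^{-A}$,
\[
|\nabla^lw_j(\xi)|\lesssim_{A,l,\rho}R^\tau2^{jl}\big((2^jN)^{-1/2}+N^{-1}\big)\log R.
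\]
Take $A$ large. Then with positive probability this holds for all $j$, all $l\leq\lceil\gamma\rceil$ and all $\xi$ from an $(RN)^{-1}$-net of the sphere. The bound on derivatives of order $l+1$ extends it to all $\xi$. Interpolating between integer orders and summing in $j$, we get
\[
\Big\|\sum_jw_j\Big\|_{C^\gamma}\lesssim R^\tau\big(R^{-\beta/2}+R^{\gamma-(1+\beta)/2}+R^{\gamma-\beta}\big)\log^2R\lesssim R^{-5\tau}\log^2R.
\]
Finally, $\mathbb Em_{\rho_R,\eta}=m_{\rho*\varphi_R,\eta}$. For a rotation $O$ we have $m_{\rho,\eta}(Oe_1)=\int(2\pi iy_1)^{-\eta}\rho(Oy)\,dy$. So each $C^l$ norm of $m_{\rho*\varphi_R,\eta}-m_{\rho,\eta}$ is $O(\|\rho*\varphi_R-\rho\|_{C^l})=O(1/R)$. This proves c).
\end{proof}

\subsection{Proof of Theorem \ref{sharp} a)}
Choose $\beta$ with $d(\gamma)<1+\beta<d(\gamma)+\varepsilon$, and then $0<\eta<\min\{\varepsilon,\tau\}$. Start with any $\rho_0$ and apply Lemma \ref{random} repeatedly, putting $\rho_j=(\rho_{j-1})_{R_j}$. Take $R_{j+1}\geq2R_j$, with $R_1$ so large that all supports stay in one compact subset of $\mathcal A$. The multipliers $m_{\rho_j,\eta}$ converge in $C^\gamma$ to some $m$.

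Let $\omega$ be a weak-$*$ limit point of the $\rho_j$. For each $j$, its support is covered by $\lceil R_j^\beta\rceil$ balls of radius $2/R_j$. So $\dim_H\supp\omega\leq\beta$, and the nonzero measure $\mathcal C_{\omega,\eta}$ is carried by a set of dimension at most $1+\beta$. Passing to the limit in \eqref{coneft} in the sense of tempered distributions, we see that its Fourier transform is $m(\xi)|\xi|^{-\eta}$.

The inverse Fourier transform $f$ of $(1,\xi/|\xi|)|\xi|^{-\eta}$ is a function which is smooth outside the origin and homogeneous of degree $\eta-n$. The measure $\mu=(f\,dx,\mathcal C_{\omega,\eta})$ is subordinated to \eqref{bundle}, and $|\mu|(B(0,r))=cr^\eta$. Hence $\mu\in M_\phi^\varepsilon$ and $\dim_H(\mu)\leq1+\beta$. \qed

\subsection{Proof of Theorem \ref{sharp} b)}
Cutting off a cone destroys the constraint. We therefore wrap cones around the torus and use them as factors of a Riesz-type product. Each factor causes an error of size $w$, but it moves a much larger amount of mass to a sparse set. We will make the errors summable and these amounts not summable.

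Since $\gamma<\frac n2$, we have $d(\gamma)<n$. Fix $\beta\in(d(\gamma)-1,n-1)$, the number $\tau$ from Lemma \ref{random}, and $b\in(0,1)$ such that
\[
c:=n-1-\beta-nb>0.
\]
Put $b'=b/(2n+1)$.

\begin{lem}\label{block}
Fix a probability density $\rho\in C_c^\infty(\mathcal A)$ and $w\in(0,1)$. For each large $R$ there are a smooth homogeneous multiplier $\tilde m$, trigonometric polynomials $q,P$ on $\T^n$ with spectra in $B(0,R)$, and a set $S\subset\T^n$ with the following properties. The limits are taken as $R\to\infty$.

a) $\|\tilde m\|_{C^\gamma}\leq R^{-2\tau}$ and $\|\tilde m\|_{C^{n+2}}\lesssim R^{n+4}$. Moreover, $\tilde m\to0$ with all derivatives, locally uniformly on $\Omega=\{\xi:\theta\cdot\xi\neq0\text{ for all }\theta\in\supp\rho\}$.

b) $\hat q(0)=0$, $|\hat q|\leq1$, and $\|T_hq\|_{L^1(\T^n)}\to0$ for every fixed smooth homogeneous multiplier $h$.

c) $P\geq0$, $\int P=1$ and $\|T_{\tilde m}q-(P-1)\|_{L^1(\T^n)}\leq3w$.

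d) $\int_SP\geq\frac14w^{1-b'}$, and $S$ is a union of at most $CR^{1+\beta}$ closed balls of radius $3R^{b-1}$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Put $D=R^{2n+1}$ and define $\eta$ by $D^{-\eta}=w$. Then $\eta\to0$, so Lemma \ref{random} provides $\rho_R$ for large $R$. Fix a Schwartz probability density $\Phi$ with $\supp\hat\Phi\subset B(0,1)$. Define
\[
\tilde m=R^{2\tau}(m_{\rho_R,\eta}-m_{\rho,\eta}),\qquad q(x)=wR^{-2\tau}\sum_{l\in\Z^n\setminus\{0\}}|l|^{-\eta}\hat\Phi(l/R)e(l\cdot x).
\]

The two bounds in a) come from Lemma \ref{random}. On a compact ball in $\Omega$, the function $m_{\rho_R,\eta}-m_{\rho,\eta}$ is $O(R^{-4\tau})$, and its derivatives of each order are bounded uniformly in large $R$. By interpolation they are $O(R^{-3\tau})$. This completes a).

To get b), split $T_hq$ smoothly into $O(\log R)$ dyadic frequency pieces. By the Poisson summation formula, each of them has $L^1$ norm $O_h(R^{-2\tau})$.

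Let $X$ have the Gamma distribution $\Gamma(\eta)^{-1}t^{\eta-1}e^{-t}dt$. Let $\theta$ be independent of $X$, with density $\omega\in\{\rho,\rho_R\}$. Denote by $\nu_\omega$ the law of $DX\theta$ modulo $\Z^n$. By \eqref{gamma},
\[
\hat\nu_\omega(l)=w\int(D^{-1}+2\pi i\,\theta\cdot l)^{-\eta}\omega(\theta)\,d\theta.
\]
We have
\[
|(D^{-1}+is)^{-\eta}-(is)^{-\eta}|\leq\min\{2|s|^{-\eta},\ \eta D^{-1}|s|^{-1-\eta}\},
\]
and the integral of the right-hand side over $s\in\R$ is $O(D^{\eta-1})$. For $l\neq0$ the density of $\theta\cdot l$ is $O(R^n)$. Therefore
\begin{equation}\label{coef}
\hat\nu_\omega(l)=w\,m_{\omega,\eta}(l)|l|^{-\eta}+O(R^n/D),\qquad l\neq0.
\end{equation}
Let $P$ and $P^0$ be the convolutions of $\nu_{\rho_R}$ and $\nu_\rho$ with the periodization of $R^n\Phi(R\,\cdot)$. Summing \eqref{coef} over $O(R^n)$ frequencies gives
\[
T_{\tilde m}q=P-P^0+O(1/R)\quad\text{uniformly on }\T^n.
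\]
Since $\rho$ is smooth, for $\omega=\rho$ the law of $t\theta$ modulo $\Z^n$ is within $\min\{2,C_\rho/t\}$ of the Lebesgue measure in norm. Consequently
\[
\|P^0-1\|_1\leq\frac1{\Gamma(\eta)}\int_0^\infty\min\Big\{2,\frac{C_\rho}{Dt}\Big\}t^{\eta-1}dt=\frac{2\,(C_\rho/2)^\eta\,w}{(1-\eta)\Gamma(1+\eta)}\longrightarrow2w.
\]
This proves c).

The function $P$ is the density of $DX\theta+Y/R$ modulo $\Z^n$, where $\theta$ has density $\rho_R$ and $Y$ is an independent variable with density $\Phi$. For large $R$ we have $\mathbb P(|Y|\leq R^b)\geq\frac12$ and
\[
\mathbb P(DX\leq R^b)\geq\tfrac12(R^b/D)^\eta=\tfrac12w^{1-b'}.
\]
On the intersection of these events, $DX\theta+Y/R$ is within $2R^{b-1}$ of one of the segments $\{t\theta_i:0\leq t\leq R^b\}$. Here the $\theta_i$ are the centers from Lemma \ref{random} a). Each segment has an $R^{b-1}$-net with $O(R)$ points, which gives d).
\end{proof}

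Put $w_j=(j+1)^{-1/(1-b')}$ for $j\geq1$, so that
\begin{equation}\label{weights}
\sum_jw_j<\infty,\qquad\sum_jw_j^{1-b'}=\infty.
\end{equation}
Fix a nonzero Schwartz function $\psi$ with $\supp\hat\psi\subset B(e_n/2,1/4)$. We apply Lemma \ref{block} inductively, with $w=w_j$, densities $\rho_j$ and large integers $R_j\geq2^j$. This gives $\tilde m_j,q_j,P_j,S_j$. Set $M_j=R_j^{2n+5}$ and
\[
\sigma_j(x)=\psi(x)\prod_{i\leq j}P_i(M_ix),\qquad f_j(x)=\sigma_{j-1}(x)q_j(M_jx),
\]
\[
m^j=\sum_{i\leq j}\tilde m_i,\qquad f^j=\sum_{i\leq j}f_i.
\]
Let $S_j'$ be the union of the doubled balls of $S_j$. Choose a trigonometric polynomial $u_j$ with $0\leq u_j\leq1$, such that $u_j\geq\frac12$ on $S_j$ and $u_j\leq w_j$ outside $S_j'$. We always take $R_j$ so large that
\begin{equation}\label{lacun}
M_j>2\sum_{i<j}M_i(R_i+\deg u_i),
\end{equation}
where the degree is the largest length of a frequency. Then the product in $\sigma_j$ is nonnegative, periodic and has mean one. So $\|\sigma_j\|_1\leq C_\psi$ for all $j$.

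\textbf{Step 1.} Choice of $\rho_j$ and $R_j$.

The spectrum of $f^{j-1}$ is a compact subset of $\{|\xi_n|\geq\frac14\}$. Take $\rho_j$ supported so close to $e_n$ that this spectrum lies in the set $\Omega$ of Lemma \ref{block} a). Then $\|T_{\tilde m_j}f^{j-1}\|_1\to0$ as $R_j\to\infty$.

Let $h$ be a smooth homogeneous multiplier and $l\in\Z^n\setminus\{0\}$. For large $R_j$, the function $\zeta\mapsto h(M_jl+\zeta)-h(l)$ has $C^{n+1}$ norm $O(\|h\|_{C^{n+2}}/M_j)$ on the spectrum of $\sigma_{j-1}$. Summing over the frequencies of $q_j$, we obtain
\begin{equation}\label{freeze}
\|T_hf_j-\sigma_{j-1}\cdot(T_hq_j)(M_j\,\cdot)\|_1\lesssim R_j^n\|h\|_{C^{n+2}}/M_j,
\end{equation}
with a constant depending only on $\sigma_{j-1}$. The right-hand side tends to zero for each fixed $h$, and also for $h=\tilde m_j$. By considering upper Riemann sums of $|\sigma_{j-1}|$, we see that for large $M_j$ and every periodic $Q$
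\[
\|\sigma_{j-1}\cdot Q(M_j\,\cdot)\|_1\leq2C_\psi\|Q\|_{L^1(\T^n)}.
\]
Combine this with \eqref{freeze} and with Lemma \ref{block} b) and c). We can then fix $R_j$ so large that
\[
\|f_j\|_1+\|T_{\xi/|\xi|}f_j\|_1+\|T_{m^{j-1}}f_j\|_1+\|T_{\tilde m_j}f^{j-1}\|_1\leq w_j,
\]
\[
\|T_{\tilde m_j}f_j-(\sigma_j-\sigma_{j-1})\|_1\leq7C_\psi w_j.
\]

\textbf{Step 2.} The limit measure.

By Step 1 and \eqref{weights}, $f^j\to f$ and $T_{\xi/|\xi|}f^j\to T_{\xi/|\xi|}f$ in $L^1$. Also $m^j\to m$ in $C^\gamma$. Adding the increments gives
\[
T_{m^j}f^j=\sigma_j+r_j,
\]
where $r_j$ converges in $L^1$ to some $r$.

By \eqref{lacun}, the products $\prod_{i\leq j}P_i(M_ix)$ converge weak-$*$ to a probability measure $\sigma$ on $\T^n$. We regard $\sigma$ as a periodic measure on $\R^n$. Then $m\hat f$ is the Fourier transform of $\psi\sigma+r\,dx$. So
\[
\mu=(f\,dx,\ T_{\xi/|\xi|}f\,dx,\ \psi\sigma+r\,dx)
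\]
is a finite measure subordinated to \eqref{bundle}. We have $\psi\sigma\neq0$, because its Fourier transform equals $\hat\psi$ on $B(e_n/2,1/4)$.

\textbf{Step 3.} The dimension of $\sigma$.

By \eqref{lacun}, Lemma \ref{block} d) and \eqref{weights},
\[
\int_{\T^n}\prod_{j=J}^{J'}(1-u_j(M_jx))\,d\sigma=\prod_{j=J}^{J'}\Big(1-\int u_jP_j\Big)\leq\prod_{j=J}^{J'}\Big(1-\tfrac18w_j^{1-b'}\Big)\longrightarrow0
\]
as $J'\to\infty$. If $M_jx\notin S_j'$ for all $j\geq J$, then the integrand is at least $\prod_j(1-w_j)>0$. So $\sigma$ is carried by the set $F$ of those $x$ for which $M_jx\in S'_j$ infinitely often.

The set $\{x\in\T^n:M_jx\in S_j'\}$ is covered by $O(M_j^nR_j^{1+\beta})$ balls of radius $t_j=6R_j^{b-1}/M_j\geq R_j^{-2n-6}$. Hence, for $\delta>0$,
\[
M_j^nR_j^{1+\beta}\,t_j^{n-\delta}\lesssim R_j^{-c+\delta(2n+6)}.
\]
These numbers are summable if $\delta<c/(2n+6)$. Therefore $\dim_HF\leq n-c/(2n+6)$. Since $|F|=0$, we have $|\mu|(F)=\|\psi\sigma\|>0$. \qed

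\subsection{Proof of Theorem \ref{sharp} c)}
This time we convolve a cone with a sparse signed measure $\lambda$, chosen so that the tails of the rays cancel. We may assume that $\gamma$ is small. Put $L=\lfloor1/(16\gamma)\rfloor$, $\eta=\gamma/2$ and $B_j=2^{Lj^2}$. In this subsection $\|s\|$ is the distance from $s\in\R$ to $\Z$.

Fix a Schwartz probability density $\Phi$ on $\R$ with $\supp\hat\Phi\subset[-1,1]$. Let $0<\delta<\frac12$. By the Poisson summation formula, the weights $\delta\Phi(\delta t)$, $t\in\Z$, define a probability measure $\zeta_\delta$ on $\Z$, and $\hat\zeta_\delta(s)=0$ unless $\|s\|\leq\delta$.

Let $Z_j$ have law $\zeta_{\delta_j}$, where $\delta_j=4^{-j}/(8n)$. Let $U_j$ be uniform on $\{0,\dots,2^j-1\}$. Take all these variables independent, and define
\[
\lambda_1=\text{the law of }\sum_{j\geq1}Z_j/B_j,\qquad\omega_1=\text{the law of }\sum_{j\geq1}U_j/B_j.
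\]
Let $\lambda_2$ be the measure $\zeta_{1/8}$ multiplied by $(-1)^t$, and put $\lambda=\lambda_1^{\otimes(n-1)}\otimes\lambda_2$. Let $\omega$ be the measure $\omega_1^{\otimes(n-1)}$ placed on the hyperplane $\{\theta_n=1\}$.

\textbf{Step 1.} If $\hat\lambda(\xi)\neq0$, then $|\xi|\geq\frac14$ and $|\theta\cdot\xi|\geq\frac14$ for all $\theta\in\supp\omega$.

Indeed, we then have $\|\xi_n-\frac12\|\leq\frac18$. For $i<n$ we have $\|\xi_i/B_j\|\leq\delta_j$ for all $j$, so $\|\theta_i\xi_i\|\leq\sum_j2^j\delta_j=1/(8n)$. Hence $\|\theta\cdot\xi-\frac12\|\leq\frac14$.

\textbf{Step 2.} The multiplier $m=m_{\omega,\eta}$ is of class $C^\gamma$ and has no zeros.

Different choices of $U_1,\dots,U_j$ give partial sums which are different multiples of $1/B_j$. The remainder of the series is at most $1/B_j$. So an interval of length $1/B_j$ has $\omega_1$-measure $O(2^{-j^2/2})$. Since $(j+1)^2\leq4j^2$, an interval of length $t$ has measure $O(t^{1/(8L)})$.

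If $|\xi|=1$ and $|\theta\cdot\xi|$ is small for some $\theta\in\supp\omega$, then one of the $|\xi_i|$ with $i<n$ is bounded from below. By Fubini's theorem, uniformly in $\xi\in S^{n-1}$,
\[
\omega\{\theta:|\theta\cdot\xi|\leq t\}\lesssim t^{2\gamma},\qquad0<t\leq1.
\]
Split the integral defining $m$ smoothly into the parts where $|\theta\cdot\xi|\simeq2^{-j}$. The $j$-th part is $O(2^{j(\eta-2\gamma)})$, and its gradient is $O(2^{j(1+\eta-2\gamma)})$. So its $C^\gamma$ norm is $O(2^{-j\gamma/2})$, and $m\in C^\gamma$. Finally $\operatorname{Re}m>0$, since $\operatorname{Re}(is)^{-\eta}>0$ for real $s\neq0$.

\textbf{Step 3.} The measure.

There are $h\in L^1(\R)$ and $G\in L^1(\R^n,\C^{n+1})$ with
\[
\hat h(s)=(2\pi is)^{-\eta}\ \text{ for }|s|\geq\tfrac14,\qquad\hat G(\xi)=(1,\xi/|\xi|)|\xi|^{-\eta}\ \text{ for }|\xi|\geq\tfrac14.
\]
Indeed, the dyadic pieces at frequency $2^j$ have $L^1$ norms $O(2^{-j\eta})$. Let $\vartheta$ be the image of $h(t)\,dt\,d\omega(\theta)$ under the map $(t,\theta)\mapsto t\theta$. The measure $\mu=(\lambda*G,\ \lambda*\vartheta)$ is finite. By Step 1,
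\[
\hat\mu(\xi)=\hat\lambda(\xi)|\xi|^{-\eta}\,(1,\ \xi/|\xi|,\ m(\xi)).
\]
So $\mu$ is subordinated to \eqref{bundle}, and $\lambda*\vartheta\neq0$ by Step 2.

It remains to estimate the dimension. The set
\[
A=\Big\{\sum_{j\geq1}z_j/B_j:\ z_j\in\Z,\ |z_j|\leq8^j\Big\}
\]
is covered by $2^{3j^2/2+O(j)}$ intervals of length $2/B_j$. So its upper box dimension is at most $2/L$. It contains $\supp\omega_1$. Since $\mathbb E|Z_j|\lesssim4^j$, the Borel--Cantelli lemma shows that $\lambda_1$ is carried by countably many translates of $A$. Thus $\lambda*\vartheta$ is carried by countably many Lipschitz images of $A^{2(n-1)}\times[0,1]$. We conclude that
\[
\dim_H(\mu)\leq1+4(n-1)/L\leq1+C_n\gamma.
\]
This completes the proof of Theorem \ref{sharp}. \qed

\medskip
Corollary \ref{finite} follows from Theorem \ref{main} a) with $k=n$ and from Theorem \ref{sharp} b) and c).

\section{Connections with differential constraints and Hardy spaces}

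\begin{example}\label{cycles}
Let $1\leq k<n$, $E=\bigwedge^{n-k}\C^n$ and $\phi(\xi)=\{v:\xi\wedge v=0\}$. The elements of $M_\phi$ are the closed forms whose coefficients are finite measures. For $v\neq0$, the real solutions $\xi$ of $\xi\wedge v=0$ form a subspace of dimension at most $n-k$. Hence $\Lambda^k(\phi)=\{0\}$. Integration over a $k$-dimensional sphere defines an element of $M_\phi$ of dimension $k$. So the number $k$ in Theorem \ref{main} a) cannot be increased.
\end{example}

\begin{example}
Let $A(D)$ be a homogeneous differential operator of constant rank, and let $\phi(\xi)$ be the kernel of its symbol. Then $\phi$ is smooth and even. For finite measures on $\R^n$ with $A(D)\mu=0$, Theorem \ref{polar} b) recovers \cite[Theorem 1.3]{ADHR}. The proof shows that, in this setting, the case of a general $k$ follows from the case $k=n$ of \cite{DR} by Lemma \ref{inject} alone.
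\end{example}

\begin{example}
Let $m$ be a scalar homogeneous $C^\gamma$ multiplier on $\R^n$, $n\geq2$. Suppose that $f\in L^1$ and that $T_mf$ is a nonzero finite measure. By Theorem \ref{mult},
\[
\dim_H(T_mf)\geq\min\{n,d(\gamma)\}\quad\text{for }\gamma>0,
\]
and $T_mf$ is absolutely continuous if $\gamma>\frac n2$. For $\gamma<\frac n2$, the function $f$ from the proof of Theorem \ref{sharp} b) has integrable Riesz transforms, so it lies in $H^1$. Yet $T_mf$ is a finite measure of dimension less than $n$. In particular, the inclusion $M_\phi\subset H^1$ given by Uchiyama's theorem fails for bundles in every H\"older class below $\frac n2$.
\end{example}

\end{document}
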